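\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kar}{\mathrm{char}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tB}{\widetilde{B}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{examples}[subsection]{Examples}
\numberwithin{equation}{section}

\title[The Kurosh theorem and free operads]{The Kurosh subalgebra theorem\\ characterises free operads}
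\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurosh proved that a subalgebra of a free product of non-associative algebras is the free product of a free algebra and its intersections with the factors. Shirshov showed that this fails for Lie algebras. We prove that a variety of algebras over a field of characteristic zero satisfies Kurosh's theorem if and only if its operad is free. In every other variety, a free product of two finite-dimensional abelian algebras has a subalgebra which is not even isomorphic to a free product of a free algebra and subalgebras of the factors. We also classify the varieties satisfying Kurosh's theorem over any infinite field when all operations have the same arity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The question behind this article is when the subalgebras of a free product can be read off from the factors. By an \emph{algebra} we mean a vector space over a field $\K$ with a family of multilinear operations, each of arity at least $2$. A \emph{variety} is a class of such algebras defined by identities, and \emph{free products} are coproducts in that class. We say that a variety has the \emph{Kurosh property} when every subalgebra of a free product is the free product of a free algebra and its intersections with the factors.

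Kurosh established this property for the variety of all algebras, first with one multiplication~\cite{Kurosh47} and then with any number of operations~\cite{Kurosh60}. Gainov treated commutative and anti-commutative algebras~\cite{Gainov}. Varieties given by symmetry conditions on the operations were studied by Polin~\cite{Polin}, Burgin~\cite{Burgin70,Burgin73} and Burgin and Artamonov~\cite{BA}, and Glukhov~\cite{Glukhov} developed a theory of free products based on partial algebras. In the other direction, Shirshov~\cite{Shirshov} found a subalgebra of a free product of Lie algebras which admits no decomposition of the expected kind. See~\cite{KMP} for a graded Lie counterexample, and~\cite{Blumer} for a class of Lie algebras where part of the theorem survives.

The companion property, that subalgebras of free algebras are free, is the subject of Parfenov's problem~\cite[Question~1.179]{Dniester}. Such \emph{Nielsen--Schreier varieties} were long thought to be rare. Dotsenko and Umirbaev~\cite{DU} showed that there are infinitely many with one multiplication, among them the pre-Lie and the Lie-admissible algebras; further examples appear in~\cite{DZ}. So there is no shortage of candidates when we ask: \emph{Which varieties have the Kurosh property?}

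The answer is that Shirshov's phenomenon occurs as soon as it possibly can. In characteristic zero, a variety has the Kurosh property if and only if its operad is free, and otherwise even the version ``up to isomorphism'' fails (Theorem~\ref{Theorem Operads}). With one multiplication, over any infinite field, the property holds only in the varieties of Kurosh and Gainov and for the zero multiplication, with commutative algebras excluded in characteristic~$2$ (Corollary~\ref{Corollary Binary}). Both statements follow from Theorem~\ref{Theorem Main}.

The positive half of these results belongs to the classical work cited above, and we claim no novelty for it. We include a proof because its details are needed later. Our contribution is the converse, of which we know no earlier proof, although we have seen some of the older Russian papers only in summary.

\subsection{Where the counterexample lies}
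Let $A$ and $X$ be algebras whose operations are zero. As a vector space, their free product is $A\oplus X\oplus C$, where $C$ is the kernel of the map to $A\times X$. This kernel is the \emph{cosmash product} of $A$ and $X$~\cite{CJ}; see~\cite{RVV} for its description in varieties of algebras. We look inside the subalgebra $A\oplus C$.

Take an identity of smallest degree which is not a mere symmetry condition on the operations, and evaluate it on sums $a_i+x_i$ with $a_i\in A$ and $x_i\in X$. In the component of lowest degree in $X$, no element of $X$ is an argument of the outermost operation. That component is therefore a relation among generators of $A\oplus C$, and it involves too few of them to be an instance of an identity. The relevance of the arguments of the outermost operation is familiar from the Nielsen--Schreier problem; see the discussion of Burgin's property~(S) in~\cite[Section~2.2]{DU}. To exclude \emph{every} decomposition of our subalgebra, we then show that its free factors would be invariant under $\GL(A)\times\GL(X)$, and so would be too large.

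\subsection{Structure of the text}
Sections~\ref{Section Varieties} and~\ref{Section Kurosh} contain the definitions and first examples, and suffice for reading the main statements. Section~\ref{Section Mixed} proves two lemmas of linear algebra. Section~\ref{Section Magmatic} describes free products when all identities are symmetry conditions, and proves the positive half of the classification. Section~\ref{Section Relation} constructs the relation described above. Section~\ref{Section Main} shows that it obstructs every decomposition, which gives the main theorem. Section~\ref{Section Operadic} specialises this to characteristic zero and to one multiplication. Section~\ref{Section Final} says what is left open.

\section{Varieties and their magmatic identities}\label{Section Varieties}

Throughout, $\K$ is an infinite field and $\Omega$ is a set of operation symbols of arity at least $2$. An \defn{algebra} is a vector space with a multilinear operation for each $\omega\in\Omega$. It is \defn{abelian} when all operations are zero. The \defn{degree} of a monomial is its number of occurrences of variables, and its \defn{weight} is its number of operation symbols.

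Since $\K$ is infinite, each multihomogeneous component of an identity of a variety is again an identity. We assume that \emph{every variety contains a non-zero algebra}. It then has no non-zero identity of degree $1$, and contains all abelian algebras.

We write $F_\cV(U)$ for the free algebra of the variety $\cV$ on a vector space $U$. It is functorial in $U$ and graded by degree, and any basis of $U$ gives it a grading by multidegree. Free products are written $A*X$ or $\coprod_i A_i$. Each factor is a retract of the free product, and we view it as a subalgebra.

\begin{definition}
A polynomial is \defn{magmatic} when it is a linear combination of monomials of weight $1$. The \defn{magmatic part} of a polynomial is the sum of its terms of weight $1$. A variety is \defn{magmatic} when it can be defined by a possibly empty set of magmatic identities. The \defn{magmatic hull} of $\cV$ is the variety defined by all the magmatic identities of $\cV$. We call $\cV$ \defn{reduced} when the magmatic part of each identity of $\cV$ is an identity of $\cV$.
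\end{definition}

For instance, $xy-yx$ and $xx$ are magmatic, while the Jacobi identity is not. The magmatic hull of the variety of Lie algebras is defined by $xx=0$.

Two varieties are \defn{equivalent} when they consist of the same vector spaces, the operations of each being multilinear polynomials in those of the other. Equivalent varieties have the same morphisms, subalgebras, free algebras, free products and abelian algebras.

\begin{lemma}\label{Lemma Reduced}
If all operations have the same arity, then every variety is reduced. If $\kar(\K)=0$, then every variety is equivalent to a reduced one.
\end{lemma}
\begin{proof}
If the common arity is $k$, then a monomial of weight $w$ has degree $w(k-1)+1$. So the magmatic part of an identity is its component of degree $k$.

Now let $\kar(\K)=0$. Write $\cP(n)$ for the multilinear part of the free algebra on $n$ generators, and $D(n)$ for the span in $\cP(n)$ of the monomials of weight at least~$2$. For each $n\geq2$, choose an $\mathfrak S_n$-stable complement $Q(n)$ of $D(n)$. Take bases of the $Q(n)$ as new operations. By induction on the arity they generate the old ones, so we obtain an equivalent variety. In a multilinear identity of degree $n$ of the new variety, the magmatic part takes its value in $Q(n)$ and the rest takes its value in $D(n)$. Hence both are identities. The general case follows by multilinearisation, which preserves weights.
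\end{proof}

In positive characteristic we need one more notion.

\begin{definition}
An \defn{additive term} of $\cV$ is a homogeneous magmatic polynomial $\varphi(x)$ in one variable which is not an identity of $\cV$, and for which $\varphi(x+y)=\varphi(x)+\varphi(y)$ holds in $\cV$.
\end{definition}

The basic example is $xx$ for commutative algebras in characteristic $2$. If an additive term has degree $k\geq 2$, then putting $y=tx$ gives $(1+t)^k=1+t^k$ for all $t\in\K$. So there are no additive terms in characteristic zero. A variety and its magmatic hull have the same additive terms, because they have the same magmatic identities.

\subsection{The functor of operations}
Fix a variety $\cV$ with magmatic hull $\cM$. For a vector space $U$, let $\Phi(U)$ be the subspace of $F_\cV(U)$ spanned by the elements $\omega(u_1,\dots,u_k)$ with $\omega\in\Omega$ and $u_i\in U$. It is the same for $\cV$ as for $\cM$. Its elements are \emph{formal} expressions, even when $U$ happens to be an algebra. We use the following facts freely.
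\begin{enumerate}
\item The functor $\Phi$ preserves injections and directed unions. A grading of $U$ induces a grading of $\Phi(U)$.
\item A basis of $U$ grades $\Phi(U)$ by multidegree. If $U=\bigoplus_iU_i$, then $\Phi(U)$ is the direct sum of the spaces $\Phi(U_i)$ and of the \defn{mixed} components, which are those involving at least two summands.
\item For subspaces $U$, $U'$ of one space, $\Phi(U)\cap\Phi(U')=\Phi(U\cap U')$. This follows from~(2) by choosing a basis adapted to both.
\item An algebra of $\cM$ is the same thing as a vector space $A$ with a linear map $\mu\colon\Phi(A)\to A$, which evaluates formal expressions. A linear map $h$ is a morphism when $h\circ\mu=\mu\circ\Phi(h)$.
\end{enumerate}
Fact (4) holds because $\Phi(A)$ is the quotient of the direct sum of the tensor powers $A^{\otimes k}$, one for each operation, by the instances of the magmatic identities.

If $\cV$ is reduced, then $F_\cV(U)$ is the direct sum of $U$, of $\Phi(U)$ and of the span of the monomials of weight at least $2$. This gives a natural projection
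\begin{equation}\label{Equation Projection}
\ell\colon F_\cV(U)\to\Phi(U).
\end{equation}
If $I$ is the ideal generated by a subspace $L\subseteq\Phi(U)$, then $\ell(I)=L$.

\section{The Kurosh property}\label{Section Kurosh}

\begin{definition}
A variety $\cV$ has the \defn{Kurosh property} when each subalgebra $B$ of each free product $\coprod_iA_i$ has a subspace $Y$ for which the canonical morphism
\[
\Bigl(\coprod_i(B\cap A_i)\Bigr)*F_\cV(Y)\to B
\]
is an isomorphism. It has the \defn{weak Kurosh property} when each subalgebra of each free product $A_1*A_2$ is isomorphic to the free product of a free algebra and a family of algebras, each of which embeds into $A_1$ or into $A_2$.
\end{definition}

The first property implies the second. The second allows repeated factors and asks nothing about their position. It thus covers any formulation with ``conjugates'' of the factors, as in the theorem for groups.

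\begin{examples}
Let $A$ and $X$ be abelian, with $a,b\in A$ and $x\in X$. The following relations illustrate what Section~\ref{Section Relation} produces in general.
\begin{enumerate}
\item For Lie algebras, $[a,[b,x]]=[b,[a,x]]$ in $A*X$. This relates the four elements $a$, $b$, $[a,x]$ and $[b,x]$.
\item For pre-Lie algebras, defined by $(xy)z-x(yz)=(xz)y-x(zy)$, we get $(xa)b=(xb)a$.
\item The variety defined by $x(x^2x^2)=(x^2x^2)x$ is Nielsen--Schreier in characteristic zero~\cite{DZ}. Here the relation is $au^2=u^2a$, where $u=ax+xa$. It has degree $2$ in $X$, so it is not enough to consider expressions which are linear in $X$.
\end{enumerate}
\end{examples}

Additive terms give a separate and simpler obstruction.

\begin{proposition}\label{Proposition Additive}
A variety with an additive term does not have the Kurosh property.
\end{proposition}
\begin{proof}
Let $\varphi$ be an additive term of degree $k$. Take abelian algebras $\K a_1$ and $\K a_2$, and let $B$ be the subalgebra of their free product generated by $d=a_1+a_2$. It is graded with $B_1=\K d$, so it meets both factors trivially. The Kurosh property would make $B$ free, necessarily on one generator $y$, since its largest abelian quotient is one-dimensional. As $d$ generates $B$, it equals $\lambda y$ plus terms of higher degree in~$y$, with $\lambda\neq0$. Then $\varphi(d)$ has the non-zero lowest term $\lambda^k\varphi(y)$. However, $\varphi(d)=\varphi(a_1)+\varphi(a_2)=0$.
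\end{proof}

\section{Mixed terms}\label{Section Mixed}

In this section we assume that there are no additive terms. Note that substituting linearly independent vectors for the variables of a non-zero element of $\Phi(U)$ gives a non-zero element, since $\Phi$ preserves injections.

\begin{lemma}\label{Lemma Intersection}
If $D$ is a subspace of $E=\bigoplus_iE_i$, then
\[
\Phi(D)\cap\bigoplus_i\Phi(E_i)=\bigoplus_i\Phi(D\cap E_i).
\]
\end{lemma}
\begin{proof}
The inclusion $\supseteq$ is clear. Suppose first that $E=E_1\oplus E_2$. Write $D=D_1\oplus D_2\oplus\Delta$ with $D_i=D\cap E_i$, and choose bases of these three spaces. Write each basis vector $\delta$ of $\Delta$ as $\delta_1+\delta_2$ with $\delta_i\in E_i$. The projection to $E_i$ is injective on $D_i\oplus\Delta$. Hence the basis vectors of $D_1$ and $D_2$, together with all the $\delta_1$ and $\delta_2$, are linearly independent. We extend them to a basis of $E$ consisting of vectors of $E_1$ and of $E_2$.

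Let $z\in\Phi(D)$ have no mixed component in $\Phi(E)$. Distinct multihomogeneous components of $z$ in the basis of $D$ contribute to distinct multidegrees in the basis of~$E$. So we may assume that $z$ is non-zero and multihomogeneous. Suppose that it lies neither in $\Phi(D_1)$ nor in $\Phi(D_2)$.

If $z$ involves at least two basis vectors, then we can replace each $\delta$ occurring in it by either $\delta_1$ or $\delta_2$ in such a way that vectors of both $E_1$ and $E_2$ occur. The result is non-zero and mixed, and it is a multihomogeneous component of $z$ in $\Phi(E)$. This is a contradiction. Otherwise $z=\varphi(\delta)$ for a single $\delta$. The absence of mixed components then says that $\varphi(\delta_1+\delta_2)=\varphi(\delta_1)+\varphi(\delta_2)$, so $\varphi$ is an additive term. This is again a contradiction.

In general, let $z=\sum_iz_i\in\Phi(D)$ with $z_i\in\Phi(E_i)$. The case just proved, applied to $E_i$ and $\bigoplus_{j\neq i}E_j$, gives $z_i\in\Phi(D\cap E_i)$.
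\end{proof}

The next lemma will allow us to recover the factors of a free product from its relations.

\begin{lemma}\label{Lemma Rigidity}
Let $E=W\oplus\bigoplus_iC_i$ and $L=\bigoplus_i\Phi(C_i)$. Every subspace $D\subseteq E$ such that $0\neq\Phi(D)\subseteq L$ is contained in some $C_i$. Consequently, the maximal subspaces with this property are the $C_i$ for which $\Phi(C_i)\neq0$.
\end{lemma}
\begin{proof}
Put $D_i=D\cap C_i$. By Lemma~\ref{Lemma Intersection}, and because $L\cap\Phi(W)=0$, we have $\Phi(D)=\bigoplus_i\Phi(D_i)$. Pick $i$ with $\Phi(D_i)\neq0$, and a complement $D'$ of $D_i$ in $D$ which contains all the other $D_j$. Then $\Phi(D_i\oplus D')$ has no mixed components.

Suppose that $D'$ contains a vector $e\neq0$. Take a non-zero element $z\in\Phi(D_i)$ which is multihomogeneous in a basis of $D_i$. If $z$ involves at least two basis vectors, then replacing one of them by $e$ gives a non-zero mixed element. If $z=\varphi(c)$ involves only one, then $\varphi(c+e)=\varphi(c)+\varphi(e)$, so $\varphi$ is an additive term. Both are impossible. Hence $D'=0$ and $D\subseteq C_i$.
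\end{proof}

\section{Free products in a magmatic variety}\label{Section Magmatic}

Here we work in a magmatic variety $\cM$. We build free products by adjoining the values of the operations step by step, in the manner of Evans~\cite{Evans} and Glukhov~\cite{Glukhov}.

\subsection{The construction}\label{Subsection Construction}
Given algebras $A_i$ and a vector space $Y$, put
\[
E=Y\oplus\bigoplus_iA_i,\qquad N=\bigoplus_i\Phi(A_i)\subseteq\Phi(E).
\]
We define spaces $G^t$, subspaces $N^t\subseteq\Phi(G^t)$ and linear maps $\nu^t\colon N^t\to G^t$. We start with $G^0=E$ and $N^0=N$, and let $\nu^0$ be given by the structure maps of the~$A_i$. Then we set
\[
G^{t+1}=\bigl(G^t\oplus\Phi(G^t)\bigr)\big/\{(\nu^t(z),-z)\mid z\in N^t\},\qquad N^{t+1}=\Phi(G^t).
\]
The canonical map $G^t\to G^{t+1}$ is injective, and we view it as an inclusion. The other canonical map $\nu^{t+1}\colon\Phi(G^t)\to G^{t+1}$ extends $\nu^t$. Together, the $\nu^t$ define an algebra structure $\mu\colon\Phi(G)\to G$ on $G=\bigcup_tG^t$.

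Let $j$ be a linear map from $E$ to an algebra of $\cM$ whose restrictions to the $A_i$ are morphisms. It extends uniquely to a morphism on $G$: once it is defined on $G^t$, we must send the class of $(g,z)$ to $j(g)+\mu(\Phi(j)(z))$, and this is well defined. Hence $G=(\coprod_iA_i)*F_\cM(Y)$.

By construction, $G^{t+1}=E+\mu(\Phi(G^t))$, and an element $z\in\Phi(G^t)$ satisfies $\mu(z)\in G^t$ exactly when $z\in N^t$. Since $N^t=\Phi(G^{t-1})$ for $t\geq1$, we obtain the following statement:
\begin{equation}\label{Equation Growth}
\text{if $z\in\Phi(G)\setminus N$ and $t$ is minimal with $z\in\Phi(G^t)$, then $\mu(z)\in G^{t+1}\setminus G^t$.}
\end{equation}
In particular,
\begin{equation}\label{Equation Preimage}
\mu^{-1}(E)=N.
\end{equation}
This last equality is enough to recognise a free product.

\begin{lemma}\label{Lemma Recognition}
Let $B$ be an algebra of $\cM$, with subalgebras $A_i$ and a subspace $Y$ whose sum $E$ is direct. Suppose that $E$ generates $B$, and that every $z\in\Phi(B)$ with $\mu(z)\in E$ lies in $\bigoplus_i\Phi(A_i)$. Then the canonical morphism $h\colon(\coprod_iA_i)*F_\cM(Y)\to B$ is an isomorphism.
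\end{lemma}
\begin{proof}
The morphism $h$ is surjective, and it is the identity on $G^0=E$. Suppose that it is injective on $G^t$, and that it sends $g\in G^{t+1}$ to zero. Write $g=e+\mu(z)$ with $e\in E$ and $z\in\Phi(G^t)$. Then $\mu(\Phi(h)(z))=-e$, so $\Phi(h)(z)\in N$ by hypothesis. As $\Phi(h)$ is injective on $\Phi(G^t)$ and is the identity on $N$, we get $z\in N$. Thus $g\in E$, and so $g=0$.
\end{proof}

\begin{proposition}\label{Proposition Sufficiency}
A magmatic variety without additive terms has the Kurosh property.
\end{proposition}
\begin{proof}
Let $B$ be a subalgebra of $G=\coprod_iA_i$, constructed as in~\ref{Subsection Construction} with $Y=0$, and put $B^t=B\cap G^t$. Choose subspaces $Y^t$ such that
\[
B^0=Y^0\oplus\bigoplus_i(B\cap A_i),\qquad B^{t+1}=Y^{t+1}\oplus\bigl(B^t+\mu(\Phi(B^t))\bigr).
\]
The sum $E'=B^0\oplus Y^1\oplus Y^2\oplus\cdots$ is direct, and $E'\cap B^{t+1}\subseteq B^t\oplus Y^{t+1}$. By induction on $t$, the space $E'$ generates $B$.

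Let $z\in\Phi(B)$ satisfy $\mu(z)\in E'$. Suppose that $z\notin N$, and take $t$ minimal with $z\in\Phi(G^t)$. Then $z\in\Phi(B^t)$, and $\mu(z)\in B^{t+1}\setminus B^t$ by~\eqref{Equation Growth}. So we may write $\mu(z)=b+y$ with $b\in B^t$ and $y\in Y^{t+1}$. Now $y\in B^t+\mu(\Phi(B^t))$, which forces $y=0$ and $\mu(z)\in B^t$. This contradiction shows that $z\in N$.

Hence $z\in\Phi(B^0)\cap N$, which is $\bigoplus_i\Phi(B\cap A_i)$ by Lemma~\ref{Lemma Intersection}. We conclude by applying Lemma~\ref{Lemma Recognition} to the subalgebras $B\cap A_i$ and the subspace $\bigoplus_{t\geq0}Y^t$.
\end{proof}

\section{A relation inside a free product}\label{Section Relation}

We now turn to the converse. The following notation is in force until the end of the proof of Proposition~\ref{Proposition Counterexample}.

\begin{notation}\label{Notation Main}
Let $\cV$ be a reduced variety which has no additive terms and is not magmatic. Let $\cM$ be its magmatic hull, and let $n$ be the smallest degree of a homogeneous identity of $\cV$ which does not hold in $\cM$. For every space $U$, the map
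\begin{equation}\label{Equation Low Degrees}
F_\cM(U)\to F_\cV(U)\quad\text{is bijective in degrees smaller than $n$.}
\end{equation}
Choose such an identity $f(v_1,\dots,v_n)$ of degree $n$, not necessarily involving all the variables; this is possible because we may take it multihomogeneous. Since $\cV$ is reduced, we may subtract its magmatic part, and so assume that all its monomials have weight at least $2$. In particular $n\geq3$, and some operation of arity smaller than $n$ is not identically zero in $\cM$.

Let $A$ and $X$ be abelian algebras with bases $a_1,\dots,a_n$ and $x_1,\dots,x_n$. By the previous sentence, $\Phi(A)\neq0$. Write $\tG$ for their free product in $\cM$, and $G$ for their free product in $\cV$. Both are quotients of a free algebra on $A\oplus X$ by the ideal generated by $\Phi(A)\oplus\Phi(X)$. So both are graded by multidegree, and in particular by total degree and by \defn{$X$-degree}. The canonical surjection $\pi\colon\tG\to G$ preserves these gradings. By~\eqref{Equation Low Degrees}, it is bijective in degrees smaller than $n$.

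Let $C$ be the part of $\tG$ of degree at least $2$, so that $\tG=A\oplus X\oplus C$. It is spanned by monomials involving both $A$ and $X$, and $A\oplus C$ is a subalgebra. Finally, let $\tB$ be the subalgebra of $\tG$ generated by $A\oplus C_2\oplus\dots\oplus C_{n-1}$, and put $B=\pi(\tB)$.
\end{notation}

The algebra $B$ will be our counterexample. Since $A$ and $X$ are abelian, \eqref{Equation Preimage} shows that the structure map $\mu\colon\Phi(\tG)\to\tG$ satisfies
\begin{equation}\label{Equation Kernel}
\ker\mu=\Phi(A)\oplus\Phi(X).
\end{equation}

\begin{lemma}\label{Lemma Relation}
The space $\mu(\Phi(\tB))$ contains a non-zero element $r$ of degree $n$ such that $\pi(r)=0$.
\end{lemma}
\begin{proof}
Let $U$ have basis $v_1,\dots,v_n$. Put $F=F_\cM(U)=U\oplus F_{\geq2}$, and let $\iota\colon F\to\tG$ be the morphism with $\iota(v_i)=a_i+x_i$.

We first check that $\iota$ is injective. Its image $S$ is a graded subalgebra, generated by the span $D$ of the vectors $a_i+x_i$. If $z\in\Phi(S)$ and $\mu(z)\in D$, then $\mu(z)=0$ for reasons of degree. By~\eqref{Equation Kernel}, $z$ lies in $\Phi(S)\cap\Phi(A\oplus X)=\Phi(D)$ and has no mixed component. As $D\cap A=D\cap X=0$, Lemma~\ref{Lemma Intersection} gives $z=0$. So $S$ is free on $D$ by Lemma~\ref{Lemma Recognition}, as required.

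View $f$ as a non-zero element of $F$. Leaving the outermost operation of each monomial unevaluated, we write $f=\mu(z)$ for a non-zero $z\in\Phi(F)$ of degree $n$. All arguments occurring in $z$ have degree smaller than $n$. Each term of $z$ has at least one argument in $F_{\geq2}$, because the monomials of $f$ have weight at least $2$.

Next we factor $\iota$ as a composite of two \emph{linear} maps
\[
U\oplus F_{\geq2}\xrightarrow{\ \iota'\ }A\oplus C\xrightarrow{\ \theta\ }\tG .
\]
Here $\iota'(v_i)=a_i$, and $\iota'$ agrees with $\iota$ on $F_{\geq2}$. The map $\theta$ is the inclusion on $C$, and $\theta(a_i)=a_i+x_i$. Since $\iota'$ is injective, the element $w=\Phi(\iota')(z)$ is non-zero. It lies in $\Phi(\tB)$, and each of its terms has an argument in $C$.

The $X$-degree on $\tG$ induces a grading of $\Phi(\tG)$. Let $w_0$ be the non-zero component of $w$ of lowest $X$-degree, say $j$. It also lies in $\Phi(\tB)$, and each of its terms has an argument in $C$. Hence $r=\mu(w_0)$ is non-zero by~\eqref{Equation Kernel}, and it has degree $n$.

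The map $\theta$ differs from the inclusion by a map which raises the $X$-degree. Therefore $w_0$ is also the component of $X$-degree $j$ of $\Phi(\theta)(w)=\Phi(\iota)(z)$. Applying $\mu$, we find that $r$ is the component of $X$-degree $j$ of $\iota(f)$. Now $\pi(\iota(f))=0$, because $f$ is an identity of $\cV$. As $\pi$ preserves the $X$-degree, $\pi(r)=0$.
\end{proof}

We now express this relation in terms of generators of $\tB$. Choose a graded complement $Y$ of $\mu(\Phi(\tB))$ in $\tB_{\geq2}$. Since $\tB$ is generated in degrees smaller than $n$, the space $Y$ is concentrated in degrees $2,\dots,n-1$.

\begin{lemma}\label{Lemma Short}
In $\cM$ we have $\tB=A*F_\cM(Y)$. Grade this free product by \defn{length}, the non-zero elements of $A\oplus Y$ having length $1$. Then all non-zero components of $r$ have length between $2$ and $n-1$.
\end{lemma}
\begin{proof}
By induction on the degree, $A\oplus Y$ generates $\tB$. If $z\in\Phi(\tB)$ and $\mu(z)\in A\oplus Y$, then $\mu(z)=0$ by the choice of $Y$. Since $\tB\subseteq A\oplus C$, equation~\eqref{Equation Kernel} gives $z\in\Phi(A)$. So Lemma~\ref{Lemma Recognition} applies.

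As $r\in\mu(\Phi(\tB))$, it is a linear combination of monomials of length at least $2$ and of degree $n$ in homogeneous elements of $A$ and $Y$. Those involving only $A$ are zero. Each of the others involves an element of degree at least $2$, and so has length smaller than $n$.
\end{proof}

\section{Excluding all decompositions}\label{Section Main}

Lemma~\ref{Lemma Short} gives a relation in $B$ which is too short to come from an identity of~$\cV$. We must show that no other choice of generators or of factors can account for it. To do so, we attach to $B$ a space of relations which does not depend on any choice.

\subsection{Leading relations}\label{Subsection Leading}
Let $H$ be any algebra of $\cV$. Write $H^{[s]}$ for the span of all values in $H$ of monomials of degree at least $s$, and put $E(H)=H/H^{[2]}$. A linear section $E(H)\to H$ induces a morphism $F_\cV(E(H))\to H$, and hence linear maps
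\[
F_\cV(E(H))_s\to H^{[s]}/H^{[s+1]}.
\]
These maps do not depend on the section, since two sections differ by a map into~$H^{[2]}$. Let $J(H)\subseteq F_\cV(E(H))$ be the direct sum of their kernels. Using the projection~\eqref{Equation Projection}, put $L(H)=\ell(J(H))\subseteq\Phi(E(H))$. Both $J(H)$ and $L(H)$ are preserved by isomorphisms.

Suppose that $H=F_\cV(U)/I$, where $I$ is a graded ideal contained in degrees at least~$2$. Then $H^{[s]}=H_{\geq s}$, so $E(H)=U$ and $J(H)=I$. This applies to a free product $H=(\coprod_iC_i)*F_\cV(W)$ in which the $C_i$ are abelian. In that case
\begin{equation}\label{Equation Expected}
E(H)=W\oplus\bigoplus_iC_i,\qquad L(H)=\bigoplus_i\Phi(C_i),
\end{equation}
and $J(H)$ is the ideal generated by $L(H)$.

\begin{proposition}\label{Proposition Counterexample}
The subalgebra $B$ of $A*X$ defined in Notation~\ref{Notation Main} is not isomorphic to a free product of a free algebra and a family of abelian algebras of dimension at most $n$.
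\end{proposition}
\begin{proof}
The kernel of $\pi\colon\tB\to B$ lies in degrees at least $n$, and so is contained in $\mu(\Phi(\tB))=\tB^{[2]}$. We may therefore identify $E=E(B)$ with $A\oplus Y$. It is graded by multidegree, and its component of degree $1$ is $A$. Every other multidegree occurring in $E$ is a pair $(\alpha,\beta)\in\N^n\times\N^n$, where $\alpha$ and $\beta$ are non-zero and the sum of all their entries is smaller than $n$.

The group $\Gamma=\GL(A)\times\GL(X)$ acts on $G$ by graded automorphisms. It preserves the generating subspace $A\oplus\pi(C_2)\oplus\dots\oplus\pi(C_{n-1})$ of $B$. Hence it acts on $B$ and on $E$, and it preserves $L(B)$. Each finite-dimensional subspace of $E$ lies in a finite-dimensional $\Gamma$-stable subspace, on which the action is polynomial.

Suppose that $B$ has a decomposition as in the statement. By~\eqref{Equation Expected}, there is then a decomposition $E=W\oplus\bigoplus_iD_i$ with $\dim D_i\leq n$ and $L(B)=\bigoplus_i\Phi(D_i)$, and $L(B)$ generates the ideal $J(B)$. Call $D_i$ \emph{essential} when $\Phi(D_i)\neq0$. We proceed in three steps.

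\emph{Step 1: $A$ is an essential summand.} Since $A$ is an abelian subalgebra of $B$, we have $\Phi(A)\subseteq J(B)$, so that $0\neq\Phi(A)\subseteq L(B)$. By Lemma~\ref{Lemma Rigidity}, $A$ is contained in some $D_i$. As $\dim A=n$, the two are equal.

\emph{Step 2: there is no other essential summand.} Lemma~\ref{Lemma Rigidity} describes the essential summands in terms of $L(B)$ alone, so $\Gamma$ permutes them. Let $D$ be one of them. Its translates form a direct sum inside a finite-dimensional space, so there are only finitely many. The stabiliser of $D$ is thus a Zariski-closed subgroup of finite index in $\Gamma$. Since $\K$ is infinite, $\Gamma$ is irreducible, so this stabiliser is all of $\Gamma$.

In particular, $D$ is stable under the diagonal matrices, and so it is the sum of its multihomogeneous components. Suppose that $D\neq A$. Then $D\cap A=0$, so $D$ contains a non-zero vector whose multidegree $(\alpha,\beta)$ is as described at the start of the proof. Each of $\alpha$ and $\beta$ has both a zero entry and a non-zero entry, and therefore has at least $n$ distinct rearrangements. Applying the permutation matrices in $\Gamma$, we find at least $n^2$ distinct multidegrees in $D$. This contradicts $\dim D\leq n$.

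\emph{Step 3: the relation $r$ cannot hold.} By Steps 1 and 2, $J(B)$ is the ideal of $F_\cV(E)$ generated by $\Phi(A)$. Let $r_s$ be the non-zero component of $r$ of smallest length. By Lemma~\ref{Lemma Short}, $s<n$. Represent $r_s$ by an element $g$ of degree $s$ in $F_\cM(A\oplus Y)$.

Since $\pi(r)=0$, the value $\pi(r_s)$ of $g$ in $B$ lies in $B^{[s+1]}$. So the image of $g$ in $F_\cV(E)$ belongs to $J(B)$. By~\eqref{Equation Low Degrees}, the element $g$ itself then belongs to the ideal of $F_\cM(A\oplus Y)$ generated by $\Phi(A)$. This says that $r_s=0$ in $A*F_\cM(Y)=\tB$, a contradiction.
\end{proof}

\begin{theorem}\label{Theorem Main}
Let $\cV$ be a reduced variety over an infinite field. The following conditions are equivalent:
\begin{enumerate}
\item $\cV$ has the Kurosh property;
\item $\cV$ has the weak Kurosh property and has no additive terms;
\item $\cV$ is magmatic and has no additive terms.
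\end{enumerate}
In particular, this holds for every variety whose operations all have the same arity.
\end{theorem}
\begin{proof}
Condition (1) implies (2) by Proposition~\ref{Proposition Additive}. Condition (2) implies (3) by Proposition~\ref{Proposition Counterexample}, because an algebra which embeds into $A$ or $X$ is abelian of dimension at most $n$. Condition (3) implies (1) by Proposition~\ref{Proposition Sufficiency}. The last statement follows from Lemma~\ref{Lemma Reduced}.
\end{proof}

\begin{remark}
If $\Omega$ has finitely many operations of each arity, then the counterexample $B$ is finitely generated. Its construction uses only the number $n$, and not the form of any identity.
\end{remark}

\section{The operadic case, and the case of one multiplication}\label{Section Operadic}

In characteristic zero, a variety is determined by its multilinear identities. It is the category of algebras over the operad $\cP$ formed by the spaces $\cP(n)$ from the proof of Lemma~\ref{Lemma Reduced}; see~\cite{LV}. Our conventions mean that $\cP(0)=0$ and $\cP(1)=\K$.

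A multilinear magmatic identity is a linear relation between the operations and their permutations. Imposing such identities amounts to taking a quotient of the symmetric sequence of generators. Hence the operad of a variety is free if and only if the variety is equivalent to a magmatic one.

\begin{theorem}\label{Theorem Operads}
Let $\cV$ be a variety of algebras over a field of characteristic zero. The following conditions are equivalent:
\begin{enumerate}
\item $\cV$ has the Kurosh property;
\item $\cV$ has the weak Kurosh property;
\item every subalgebra of a free product of two finite-dimensional abelian algebras is isomorphic to a free product of a free algebra and algebras which embed into one of the two factors;
\item the operad of $\cV$ is free.
\end{enumerate}
\end{theorem}
\begin{proof}
All four conditions are invariant under equivalence of varieties, and there are no additive terms. Clearly (1) implies (2), and (2) implies (3). Assume (3). By Lemma~\ref{Lemma Reduced} we may suppose that $\cV$ is reduced, and then it is magmatic by Proposition~\ref{Proposition Counterexample}. This gives (4). Finally, (4) implies (1) by Proposition~\ref{Proposition Sufficiency}.
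\end{proof}

For one binary operation we can list the varieties in all characteristics.

\begin{corollary}\label{Corollary Binary}
Over an infinite field $\K$, the varieties of algebras with one multiplication which have the Kurosh property, apart from the one consisting of the zero algebra, are:
\begin{enumerate}
\item the variety of all algebras;
\item the variety defined by $xx=0$;
\item the variety defined by $xy=yx$, provided that $\kar(\K)\neq2$;
\item the variety defined by $xy=0$.
\end{enumerate}
If $\kar(\K)\neq2$, then no other such variety has even the weak Kurosh property.
\end{corollary}
\begin{proof}
We apply Theorem~\ref{Theorem Main}. The list of magmatic varieties is standard; compare~\cite[Section~2]{RVV}. A non-zero multihomogeneous magmatic identity is a multiple of $xx$ or has the form $\lambda xy+\lambda'yx$. The latter implies $xy=0$ unless $\lambda=\pm\lambda'$. If $\kar(\K)\neq2$, then $xy+yx=0$ is equivalent to $xx=0$, and together with commutativity it gives $xy=0$. If $\kar(\K)=2$, then $xx=0$ implies commutativity. So the magmatic varieties are those in the list, with no restriction on the characteristic in~(3).

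Up to a scalar, the only possible additive term is $xx$. It is one precisely when $xy+yx=0$ holds and $xx=0$ does not. This can only happen in characteristic $2$, where it removes the commutative algebras from the list.
\end{proof}

\begin{examples}
Let $\kar(\K)=0$.
\begin{enumerate}
\item The following varieties are Nielsen--Schreier, yet none has the weak Kurosh property: Lie algebras, pre-Lie algebras and Lie-admissible algebras~\cite{DU}, the algebras satisfying $x(xx)=0$~\cite{Umirbaev}, and those satisfying $x(x^2x^2)=(x^2x^2)x$~\cite{DZ}. For Lie algebras this recovers Shirshov's conclusion~\cite{Shirshov}.
\item An \emph{Akivis algebra}~\cite{SU} has an anti-commutative bracket and a ternary operation whose alternating sum equals the Jacobiator of the bracket. This identity is not magmatic. It becomes so once we subtract one sixth of the Jacobiator from the ternary operation. Hence the operad is free, and Akivis algebras have the Kurosh property. This shows why Theorem~\ref{Theorem Main} is stated for reduced varieties.
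\end{enumerate}
\end{examples}

\section{Final remarks}\label{Section Final}

\subsection{Positive characteristic}
Three cases fall outside our results. Over a finite field, identities need not split into homogeneous components, and our use of gradings breaks down. Over an infinite field of positive characteristic, the proof of Lemma~\ref{Lemma Reduced} does not apply to operations of different arities, so non-reduced varieties are not covered. Finally, a variety with an additive term never has the Kurosh property, but we have not decided whether it can have the weak one.

\subsection{Further questions}
Our counterexample contains one of the two factors. It therefore says nothing about subalgebras which meet every factor trivially. In which Nielsen--Schreier varieties are all such subalgebras free? And in those varieties where the Kurosh property fails, what description of the subalgebras of a free product should replace it?

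\end{document}
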